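\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand\NN{{\mathbb N}}
\newcommand\RR{{\mathbb R}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\cB{{\mathcal B}}
\newcommand\cT{{\mathcal T}}
\newcommand\one{{\mathbf 1}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Quadratic triangulations of smooth polytopes]{On quadratic triangulations of smooth polytopes with few facets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We answer Sturmfels' question on quadratic Gr\"obner bases for smooth projective toric varieties of Picard number three. More generally, suppose that a smooth polytope is combinatorially a product of polytopes, each having at most three more facets than its dimension. We construct a regular unimodular flag triangulation of every Cayley polytope of its lattice summands. In this statement, three cannot be replaced by four.
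\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

The ideal of a rational normal scroll is generated by the $2\times 2$ minors of a matrix of variables, and it has a Gr\"obner basis of quadrics. This can be seen on the polytope of the scroll, which is the convex hull of parallel lattice segments placed over the vertices of a simplex. To triangulate this polytope, start from the lower endpoints of the segments and raise them, one unit step at a time, until all upper endpoints are reached. Each step sweeps out a unimodular simplex. Each lattice point is in use during an interval of time, so by Helly's theorem on the line, lattice points that are pairwise joined by edges span a simplex. The nonedges then generate an initial ideal of the scroll.

Sturmfels conjectured that the ideal of every smooth, projectively normal toric variety is generated by quadrics, a statement also attributed to B{\o}gvad, and he asked whether there is always a quadratic Gr\"obner basis \cite[Conjecture~13.19]{Stu96}, \cite[Conjecture~2.9]{Stu97}. Oda asked whether projective normality is automatic for complete linear systems~\cite{Oda08}. This article gives positive answers for a class of varieties that contains all those of Picard number three.

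We write $\NN=\{0,1,2,\dots\}$, and $\Delta_s=\conv(e_1,\dots,e_s)\subset\RR^s$. A lattice polytope is \emph{smooth} if the primitive edge directions at each vertex form a lattice basis. A triangulation is \emph{quadratic} if it is regular, unimodular and flag; the last condition means that every clique of its graph spans a simplex. A lattice polytope with a quadratic triangulation has the integer decomposition property, and its toric ideal has an initial ideal generated by squarefree quadratic monomials \cite[Chapter~8]{Stu96}. Whether every smooth polytope has such a triangulation is open; see \cite{CP26,HH26} for recent accounts.

\begin{definition}
Let $P\subset\RR^d$ be a smooth $d$-polytope. A \emph{lattice summand} of $P$ is a lattice polytope, of any dimension, whose normal fan is refined by that of $P$. The \emph{Cayley polytope} of $P_1,\dots,P_s\subset\RR^d$ is the convex hull of the sets $\{e_k\}\times P_k$ in $\RR^s\times\RR^d$.
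\end{definition}

Lattice summands of $P$, also called lattice weak Minkowski summands, are the polytopes of the nef line bundles on the toric variety of $P$. The Picard number of this variety is the number of facets of $P$ minus $d$.

\begin{theorem}
\label{thm:main}
Let $P$ be a smooth polytope that is combinatorially equivalent to a product $F_1\times\cdots\times F_r$, where $F_i$ has at most $\dim(F_i)+3$ facets. Then the Cayley polytope of any lattice summands $P_1,\dots,P_s$ of $P$ has a quadratic triangulation. In particular, $P$ and all of its lattice summands have quadratic triangulations.
\end{theorem}

The case $r=1$ has the following algebraic form.

\begin{corollary}
\label{cor:picard}
Let $L_1,\dots,L_s$ be nef line bundles on a smooth projective toric variety $X$ of Picard number at most three. The ring
\[
\bigoplus_{k\in\NN^s}H^0\big(X,L_1^{k_1}\otimes\cdots\otimes L_s^{k_s}\big)
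\]
is generated by the torus eigensections of $L_1,\dots,L_s$, and the ideal of relations has a quadratic Gr\"obner basis with squarefree leading terms. In particular, this ring is Koszul.
\end{corollary}

Both statements fail in Picard number four (Example~\ref{ex:hexagon}). Because Theorem~\ref{thm:main} applies to several summands at once, it also has a relative version, with no restriction on the combinatorial type of the fiber.

\begin{theorem}
\label{thm:bundle}
Let $X$ be the toric variety of a polytope as in Theorem~\ref{thm:main}, and let $X'\to X$ be a toric bundle with smooth projective fiber $F$. Let $L$ be a nef line bundle on $X'$. If the polytope of $L|_F$ has a quadratic triangulation, then so does the polytope of $L$.
\end{theorem}

We do not settle Sturmfels' question in general. In particular, we do not decide whether every smooth $d$-polytope with $d+4$ facets has a quadratic triangulation; the Cayley polytope in Example~\ref{ex:hexagon} is not smooth.

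\subsection{Relation to earlier work}

Ewald and Schmeinck proved quadratic generation in Picard number two~\cite{ES93}. Surjectivity of multiplication maps in Picard numbers two and three goes back, to our knowledge, to Ikeda~\cite{Ike09}. In small dimensions, Oda's question has a positive answer for $d=3$ by work of Micha{\l}ek and of Curtis and Liu (see~\cite{CL26}), and Corey and Payne found quadratic triangulations of all smooth reflexive polytopes with $d\le 9$~\cite{CP26}.

The closest result is due to Curtis, Le and Lowen~\cite{CLL26}, who showed that every lattice summand of a smooth combinatorial product of simplices has a quadratic triangulation. This is the case of Theorem~\ref{thm:main} in which each $F_i$ has at most $\dim(F_i)+2$ facets. The varieties that occur there are towers of projective space bundles. The varieties in Theorem~\ref{thm:main} need not be bundles at all, even when $r>1$ (Example~\ref{ex:twisted}).

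As a substitute for a bundle structure, we use a nonnegative relation of least degree among the facet normals. It projects the polytope onto a simplex, and we show that the fibers change their combinatorial type across at most one hyperplane. After one variable is added, the fibers on both sides become summands of a single smooth polytope, which is again a combinatorial product and is simpler than the original one. Triangulations are transported along the projection by a variant of the pull-back construction of Haase, Paffenholz, Piechnik and Santos \cite[Theorems~2.8 and~2.10]{HPPS}.

\subsection*{Outline}
Section~\ref{sec:systems} describes smooth polytopes by systems of linear equations and recalls primitive collections. Section~\ref{sec:lifting} contains the tools for lifting triangulations. Section~\ref{sec:least} determines the relations of least degree, and Section~\ref{sec:fibers} uses them to prove Theorem~\ref{thm:main}. Section~\ref{sec:relative} gives the proof of Theorem~\ref{thm:bundle} and two examples.

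\section{Smooth systems and primitive collections}
\label{sec:systems}

In this section, we fix notation and restate the hypothesis of Theorem~\ref{thm:main} in terms of primitive collections. For a finite set $E$, a subset $S\subseteq E$ and $x\in\RR^E$, we write $x(S)=\sum_{i\in S}x_i$. The restriction of $x$ to $S$ is $x_S$, and the indicator vector of $S$ is $\one_S$.

Let $A$ be an integer matrix with $\rho$ rows and with columns indexed by $E$. For $\eta\in\RR^\rho$, set
\[
P_A(\eta)=\{x\in\RR^E_{\ge0}\mid Ax=\eta\}.
\]

\begin{definition}
A pair $(A,\theta)$ with $\theta\in\ZZ^\rho$ is a \emph{smooth system} if $P_A(\theta)$ is a nonempty polytope, and the columns of $A$ indexed by the support of any vertex form a basis of $\ZZ^\rho$. Let $\cB$ be the set of these supports. For $\beta\in\cB$ and $\eta\in\RR^\rho$, let $x^\beta(\eta)$ be the unique solution of $Ax=\eta$ supported in $\beta$. The vector $\eta$ is \emph{nef} if $x^\beta(\eta)\ge 0$ for all $\beta\in\cB$.
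\end{definition}

We allow redundant inequalities $x_i\ge0$, as well as the empty system with $E=\varnothing$ and $\rho=0$. The nef vectors form a convex cone.

Let $\Lambda\subseteq\ZZ^E$ be the lattice spanned by the rows of $A$. It is saturated, because $A$ has a maximal minor equal to $\pm1$. For $r\in\Lambda$, the number $r\cdot x$ depends only on $\eta=Ax$, and we denote it by $\langle r,\eta\rangle$. The \emph{degree} of $r$ is the integer $\deg(r)=\langle r,\theta\rangle$. Since its vertices are nondegenerate, $P_A(\theta)$ contains a point with positive coordinates. Hence nonzero elements of $\Lambda\cap\NN^E$ have positive degree.

A subset of $E$ is a \emph{face} if it is disjoint from some $\beta\in\cB$. The faces index the cones of the normal fan of $P_A(\theta)$.

\begin{lemma}
\label{lem:rep}
Let $(A,\theta)$ be a smooth system.
\begin{enumerate}
\item Each class in $\ZZ^E/\Lambda$ has exactly one representative in $\NN^E$ whose support is a face.
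\item If $\eta$ is nef, then $P_A(\eta)=\conv\{x^\beta(\eta)\mid\beta\in\cB\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $c\in\ZZ^E$, choose $\beta\in\cB$ such that $x^\beta(\theta)$ minimizes $c\cdot x$ on $P_A(\theta)$. There is a unique $a\in c+\Lambda$ that vanishes on $\beta$. Following the edges at the nondegenerate vertex $x^\beta(\theta)$, we find that $a\ge0$. This proves existence in~(1). It also shows that $x^\beta(\eta)$ minimizes $c\cdot x$ on $P_A(\eta)$ when $\eta$ is nef, which gives~(2).

If $a'\in c+\Lambda$ is nonnegative and supported on a face, then the minimum of $a'\cdot x$ on $P_A(\theta)$ is zero. It is attained at $x^\beta(\theta)$, so $a'$ vanishes on $\beta$, and $a'=a$.
\end{proof}

For nef vectors $\eta_1,\dots,\eta_s\in\ZZ^\rho$, Lemma~\ref{lem:rep}(2) implies that the Cayley polytope of the lattice polytopes $P_A(\eta_k)$ is
\begin{equation}
\label{eqn:cayley}
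C_A(\eta_1,\dots,\eta_s)=\Big\{(q,x)\in\Delta_s\times\RR^E_{\ge0}\ \Big|\ Ax=\sum_{k=1}^s q_k\eta_k\Big\}.
\end{equation}

Every smooth polytope $P$ arises from a smooth system. Indeed, let $E$ be its set of facets, and let the rows of $A$ be a basis for the integer relations among the primitive inner facet normals. Recording the lattice distances of a point to the facets identifies $P$ with some $P_A(\theta)$. In the same way, the lattice summands of $P$ are identified with the polytopes $P_A(\eta)$ for nef $\eta\in\ZZ^\rho$ \cite[Chapter~6]{CLS}, and their Cayley polytopes with the polytopes~\eqref{eqn:cayley}.

Following Batyrev~\cite{Bat91}, a minimal subset $R\subseteq E$ that is not a face is called a \emph{primitive collection}. Let $a_R$ be the representative of the class of $\one_R$ given by Lemma~\ref{lem:rep}. The \emph{primitive relation} of $R$ is
\[
r_R=\one_R-a_R\in\Lambda .
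\]

\begin{lemma}[\cite{Bat91}]
\label{lem:primitive}
If $R$ is a primitive collection, then $a_R$ vanishes on $R$. Moreover, $\deg(r_R)>0$, and $\langle r_R,\eta\rangle\ge0$ for every nef $\eta$.
\end{lemma}

\begin{proof}
Suppose that $j\in R\cap\supp(a_R)$. Then $\one_R-e_j$ and $a_R-e_j$ are nonnegative, congruent modulo $\Lambda$, and supported on faces. They are therefore equal, and $R=\supp(a_R)$ is a face, a contradiction.

Now choose $\beta\in\cB$ disjoint from $\supp(a_R)$. Then $\langle r_R,\eta\rangle=\sum_{i\in R}x^\beta_i(\eta)$. This is nonnegative for nef $\eta$. It is positive for $\eta=\theta$, because $R$ meets $\beta$.
\end{proof}

\begin{definition}
\label{def:product}
A \emph{block structure} on $E$ is a partition of $E$ into \emph{simplex blocks} and \emph{pentagon blocks}, together with a partition of each pentagon block into five nonempty sets $X_i$, $i\in\ZZ/5$. A \emph{transversal} consists of one element from each simplex block and three elements from each pentagon block, the latter taken from $X_i$, $X_{i+2}$ and $X_{i+3}$ for some $i$. A smooth system is \emph{of product type} if $\cB$ is the set of transversals of a block structure.
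\end{definition}

Equivalently, a smooth system is of product type if its primitive collections are the simplex blocks and the sets $X_i\cup X_{i+1}$ in the pentagon blocks. The only classification result that we need is the following; it is due to Kleinschmidt~\cite{Kle88} for $d+2$ facets and to Batyrev \cite[Sections~5 and~6]{Bat91} for $d+3$ facets.

\begin{theorem}
\label{thm:batyrev}
The primitive collections of a smooth $d$-polytope with at most $d+3$ facets either partition the set of facets, or are the five sets $X_i\cup X_{i+1}$ for a partition of the set of facets into nonempty sets $X_i$, $i\in\ZZ/5$.
\qed
\end{theorem}

\begin{corollary}
\label{cor:product}
The smooth system of a polytope $P$ as in Theorem~\ref{thm:main} is of product type.
\end{corollary}

\begin{proof}
Each $F_i$ is combinatorially equivalent to a face of $P$. Faces of $P$ are smooth, so Theorem~\ref{thm:batyrev} describes the minimal sets of facets of $F_i$ with empty intersection. The minimal such sets for a product are those of its factors.
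\end{proof}

We will recognize systems of product type by the next criterion.

\begin{lemma}
\label{lem:criterion}
Let $A$ be an integer matrix with $\rho$ rows, let $\theta\in\ZZ^\rho$, and fix a block structure on the index set $E$ of the columns. Suppose that every transversal $\beta$ indexes a basis of $\ZZ^\rho$, and that $x^\beta(\theta)$ is positive on $\beta$. Then $(A,\theta)$ is a smooth system of product type, with the given block structure.
\end{lemma}

\begin{proof}
Each $x^\beta(\theta)$ is a nondegenerate vertex of the pointed polyhedron $P_A(\theta)$. The edges at this vertex are given by $\supp(x)\subseteq\beta\cup\{j\}$, for $j\notin\beta$. The set $\beta\cup\{j\}$ contains a second transversal. This is clear if $j$ lies in a simplex block, or in one of the sets $X_i,X_{i+2},X_{i+3}$ met by $\beta$. If $j\in X_{i+1}$, drop the element of $X_{i+2}$; if $j\in X_{i+4}$, drop the element of $X_{i+3}$.

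Thus every edge at $x^\beta(\theta)$ is bounded and ends at another vertex of the same form. The graph of a pointed polyhedron is connected, so there are no further vertices and no unbounded edges.
\end{proof}

\section{Quadratic triangulations lift along projections}
\label{sec:lifting}

In this section, we adapt the pull-back construction of~\cite{HPPS} to our setting, and use it to triangulate the base of the projection in Section~\ref{sec:fibers}. A \emph{lattice isomorphism} of polytopes is an affine bijection that identifies the lattice points of their affine hulls.

Let $Q$ be a lattice polytope with a quadratic triangulation $\cT$. The vertices $p_1,\dots,p_n$ of $\cT$ are all the lattice points of $Q$. Let $\lambda\colon Q\to\Delta_n$ send a point to its barycentric coordinates with respect to $\cT$. On each simplex of $\cT$, this map is a lattice isomorphism onto a face of $\Delta_n$. If $C'$ is a Cayley polytope over $\Delta_n$ and $\sigma\in\cT$, we denote by $C'_\sigma$ the face of $C'$ lying over $\lambda(\sigma)$.

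\begin{lemma}
\label{lem:lift}
Let $\pi\colon C\to Q$ be a coordinate projection from a polytope $C$, and let $C'$ be a Cayley polytope over $\Delta_n$ with a quadratic triangulation $\cT'$. Suppose that a map $\Phi\colon C\to C'$ restricts to a lattice isomorphism $\pi^{-1}(\sigma)\to C'_\sigma$ for every $\sigma\in\cT$. Then the preimages of the simplices of $\cT'$ contained in the faces $C'_\sigma$ form a quadratic triangulation of $C$.
\end{lemma}

\begin{proof}
Let $h$ and $\omega$ be convex piecewise affine functions that induce $\cT$ and $\cT'$. The lattice polytopes $\pi^{-1}(\sigma)$ form the regular subdivision of $C$ induced by $h\circ\pi$. For small $\varepsilon>0$, the heights $h\circ\pi+\varepsilon\,\omega\circ\Phi$ on the lattice points of $C$ induce the refinement in which each cell is subdivided by $\omega\circ\Phi$ \cite[Section~2.3]{DRS}. This is the stated triangulation, which is therefore regular and unimodular.

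Let $K$ be a clique of its graph. The endpoints of an edge lie in a common cell $\pi^{-1}(\sigma)$, so their projections are equal or adjacent vertices of $\cT$. Since $\cT$ is flag, $K\subseteq\pi^{-1}(\sigma)$ for a single $\sigma\in\cT$. Then $\Phi(K)$ is a clique of $\cT'$ contained in $C'_\sigma$. It spans a simplex of $\cT'$, so $K$ spans a simplex as well.
\end{proof}

The following is the triangulation of the scroll from Section~\ref{sec:intro}, with a marked point on each segment.

\begin{lemma}
\label{lem:scroll}
Let $0\le f_k\le g_k$ be integers, for $k=1,\dots,n$. The polytope
\[
\Big\{(q,y)\in\Delta_n\times\RR\ \Big|\ 0\le y\le\sum_k q_kg_k\Big\}
\]
has a quadratic triangulation in which each simplex lies weakly on one side of the hyperplane $y=\sum_kq_kf_k$.
\end{lemma}

\begin{proof}
The lattice points are the pairs $(e_k,j)$ with $0\le j\le g_k$. Choose distinct numbers $\varepsilon_1,\dots,\varepsilon_n\in(0,1)$, and heights $\omega$ with
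\[
\omega(e_k,j)-\omega(e_k,j-1)=j-f_k-\varepsilon_k\qquad(1\le j\le g_k).
\]
Let $W(k,j)$ be the closed interval of those $\xi\in\RR$ for which $j$ minimizes the function $i\mapsto\omega(e_k,i)-\xi i$. An affine function on the polytope is given by a slope $\xi$ in the $y$-direction and an arbitrary constant for each $k$. Hence a set of lattice points lies in a cell of the induced subdivision if and only if its intervals have a common point.

The endpoints of the intervals are distinct for distinct $k$. So a maximal cell has two consecutive points over one vertex of $\Delta_n$ and a single point over each of the others, unless all $g_k$ vanish and the polytope is $\Delta_n$. In either case the cell is a unimodular simplex. Helly's theorem for intervals shows that the triangulation is flag. Finally, $W(k,j)\subset(0,\infty)$ if $j>f_k$, and $W(k,j)\subset(-\infty,0)$ if $j<f_k$. Thus no simplex has vertices strictly on both sides of the hyperplane.
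\end{proof}

\begin{proposition}
\label{prop:base}
Let $I$ be a nonempty finite set, and let $\ell$ be an integral linear function that is nonnegative on $\Delta_s$. Then
\[
Q=\{(q,x)\in\Delta_s\times\RR^I_{\ge0}\mid x(I)=\ell(q)\}
\]
has a quadratic triangulation. Suppose in addition that $\varnothing\ne Z\subsetneq I$, and that $m$ is an integral linear function with $0\le m\le\ell$ on $\Delta_s$. Then the triangulation can be chosen so that each simplex lies weakly on one side of the hyperplane $x(Z)=m(q)$.
\end{proposition}

\begin{proof}
Let $Q_0$ have a quadratic triangulation, and let $0\le f\le g$ be integral affine functions on $Q_0$. Apply Lemmas~\ref{lem:lift} and~\ref{lem:scroll} with $\Phi(p,y)=(\lambda(p),y)$. We obtain a quadratic triangulation of
\[
\{(p,y)\in Q_0\times\RR\mid 0\le y\le g(p)\}
\]
whose simplices project into simplices of $Q_0$ and do not cross the hyperplane $y=f(p)$.

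We build $Q$ from $\Delta_s$ by repeating this operation. For the first assertion, adjoin all but one of the coordinates $x_i$ in turn, each bounded above by $\ell$ minus the sum of those already adjoined. The last coordinate is determined by the others. For the second assertion, first adjoin $y=x(Z)$, with $f=m$ and $g=\ell$. Then adjoin the coordinates in $Z$, with sum $y$, and those in $I\smallsetminus Z$, with sum $\ell-y$, as before.
\end{proof}

\section{Relations of least degree}
\label{sec:least}

Throughout this section, $(A,\theta)$ is a smooth system with $E\ne\varnothing$. Our aim is to find a primitive collection along which to project, and to determine the primitive relations next to it. The existence of a primitive collection with $a_I=0$ is due to Batyrev \cite[Proposition~3.2]{Bat91}; see~\cite{CFH14} for the connection with minimal rational curves. We need one of least degree.

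\begin{lemma}
\label{lem:least}
The set $\Lambda\cap\NN^E$ contains nonzero elements. Any one of least degree is equal to $\one_I$ for a primitive collection $I$.
\end{lemma}

\begin{proof}
Since $P_A(\theta)$ is bounded and nonempty, the row space of $A$ contains a positive vector, and hence so does $\Lambda$. Let $r\in\Lambda\cap\NN^E$ be nonzero and of least degree. By Lemma~\ref{lem:rep}(1), applied to the zero class, $\supp(r)$ is not a face. It therefore contains a primitive collection $I$. The vector
\[
r-r_I=(r-\one_I)+a_I
\]
lies in $\Lambda\cap\NN^E$, and its degree is less than $\deg(r)$ by Lemma~\ref{lem:primitive}. It must be zero, so $r=\one_I$ and $a_I=0$.
\end{proof}

In a system of product type, the primitive relation of a collection in one block may involve other blocks. The next result shows that minimality excludes this for the two collections adjacent to $I$. Its first step is in the spirit of Casagrande's arguments on primitive collections~\cite{Cas03}.

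\begin{proposition}
\label{prop:neighbors}
Let $(A,\theta)$ be of product type, and let $I$ be as in Lemma~\ref{lem:least}. Suppose that $I$ lies in a pentagon block, whose parts in cyclic order are $V,Y,Z,T,U$, with $I=Z\cup T$. Then
\[
r_{Y\cup Z}=\one_Y+\one_Z-\one_U
\qquad\text{and}\qquad
r_{T\cup U}=\one_T+\one_U-\one_Y .
\]
\end{proposition}

\begin{proof}
Write $a=a_{Y\cup Z}$ and $a'=a_{T\cup U}$. Since $\one_Z+\one_T\in\Lambda$, the distinct nonnegative vectors $a+\one_T$ and $\one_Y$ are congruent modulo $\Lambda$. The set $Y$ is a face, so $\supp(a)\cup T$ is not a face by Lemma~\ref{lem:rep}(1). It contains a primitive collection, which meets $T$ because $\supp(a)$ is a face. This collection is disjoint from $Z$ by Lemma~\ref{lem:primitive}, so it is $T\cup U$. Thus $a\ge\one_U$, and by symmetry $a'\ge\one_Y$. It follows that
\[
\one_I-r_{Y\cup Z}-r_{T\cup U}=(a-\one_U)+(a'-\one_Y)
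\]
lies in $\Lambda\cap\NN^E$. Its degree is less than $\deg(\one_I)$, so it is zero. Hence $a=\one_U$ and $a'=\one_Y$.
\end{proof}

\section{The fibers are governed by a simpler system}
\label{sec:fibers}

In this section, $(A,\theta)$ is a nonempty smooth system of product type, $I$ is as in Lemma~\ref{lem:least}, and $J=E\smallsetminus I$. We describe the fibers of the projection $x\mapsto x_I$, and then prove Theorem~\ref{thm:main}. We are free to replace the rows of $A$ by another basis of $\Lambda$, changing coordinates on $\ZZ^\rho$ accordingly.

Suppose first that $I$ is a simplex block. Taking $\one_I$ as the first row, we write $\eta=(\ell,\gamma)$, and the system $Ax=\eta$ becomes
\begin{equation}
\label{eqn:simplex}
x(I)=\ell,\qquad A'x_J+Bx_I=\gamma .
\end{equation}
Set $\eta'(\eta,x_I)=\gamma-Bx_I$.

\begin{lemma}
\label{lem:simplex}
There is a $\theta'$ such that $(A',\theta')$ is a smooth system of product type, whose blocks are those of $E$ other than $I$. If $\eta$ is nef, then $\ell\ge0$, and $\eta'(\eta,x_I)$ is nef for $(A',\theta')$ whenever $x_I\ge0$ and $x(I)=\ell$.
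\end{lemma}

\begin{proof}
Let $\beta$ be a transversal in $J$, and let $i\in I$. Then $\beta\cup\{i\}\in\cB$, so the columns of $A'$ indexed by $\beta$ form a basis of $\ZZ^{\rho-1}$. The $I$-part of $x^{\beta\cup\{i\}}(\eta)$ is $\ell e_i$. Its $J$-part is the solution of $A'x_J=\eta'(\eta,\ell e_i)$ supported in $\beta$.

For $\eta=\theta$ and a fixed $i$, this right-hand side is a vector $\theta'$ to which Lemma~\ref{lem:criterion} applies. For nef $\eta$, we see that $\ell\ge0$ and that every $\eta'(\eta,\ell e_i)$ is nef. The last assertion follows by convexity.
\end{proof}

Now suppose that $I=Z\cup T$ lies in a pentagon block, labeled as in Proposition~\ref{prop:neighbors}. We use $v,y,z,t,u$ for elements of $V,Y,Z,T,U$, respectively. A transversal meets this block in a set of one of the forms
\begin{equation}
\label{eqn:five}
\{v,z,t\},\quad\{v,y,t\},\quad\{v,z,u\},\quad\{y,z,u\},\quad\{y,t,u\}.
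\end{equation}
The vectors $\one_I$ and $\one_Y+\one_Z-\one_U$ of $\Lambda$ have a $2\times2$ minor equal to $-1$, so they extend to a basis of $\Lambda$. We write $\eta=(\ell,m,\gamma)$, and the system $Ax=\eta$ becomes
\begin{equation}
\label{eqn:old}
x(I)=\ell,\qquad x(Y)+x(Z)-x(U)=m,\qquad Dx_J+Bx_I=\gamma .
\end{equation}
By Lemma~\ref{lem:primitive} and Proposition~\ref{prop:neighbors}, every nef $\eta$ satisfies
\begin{equation}
\label{eqn:range}
0\le m\le\ell .
\end{equation}

Introduce a new index $w$, and let $A'$ be the matrix, with $\rho$ rows and with columns indexed by $J\cup\{w\}$, of the system
\begin{equation}
\label{eqn:new}
x(Y)-x_w=\mu,\qquad x(U)-x_w=\nu,\qquad Dx_J=\delta .
\end{equation}
Writing $c_+=\max(c,0)$, we define
\begin{equation}
\label{eqn:etaprime}
\eta'(\eta,x_I)=(\mu,\nu,\delta)=\big((m-x(Z))_+,\ (x(Z)-m)_+,\ \gamma-Bx_I\big).
\end{equation}
Fix $x_I$ with $x(I)=\ell$. Since $\mu-\nu=m-x(Z)$, the rule
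\begin{equation}
\label{eqn:w}
x_w=x(Y)-\mu
\end{equation}
is a bijection from the solutions $x_J$ of~\eqref{eqn:old} to the solutions $(x_J,x_w)$ of~\eqref{eqn:new}. Since $\mu\nu=0$, the number $x_w$ is equal to $x(Y)$ or to $x(U)$. The bijection therefore matches nonnegative solutions with nonnegative solutions.

\begin{proposition}
\label{prop:pentagon}
There is a $\theta'$ such that $(A',\theta')$ is a smooth system of product type. Its block structure is obtained by replacing the pentagon block containing $I$ with the three simplex blocks $Y$, $U$ and $V\cup\{w\}$. If $\eta$ is nef, then $\eta'(\eta,x_I)$ is nef for $(A',\theta')$ whenever $x_I\ge0$ and $x(I)=\ell$.
\end{proposition}

\begin{proof}
The transversals of the new block structure are
\[
\beta_w=\beta\cup\{y,u,w\}\qquad\text{and}\qquad\beta_v=\beta\cup\{y,u,v\},
\]
where $\beta$ is a transversal of the unchanged blocks. Each has $\rho$ elements. To see that it indexes a basis of $\ZZ^\rho$, we solve~\eqref{eqn:new} in integers on this set, for an arbitrary $(\mu,\nu,\delta)\in\ZZ^\rho$.

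For $\beta_w$, take the solution of~\eqref{eqn:old} with right-hand side $(0,\mu-\nu,\delta)$ that is supported in $\beta\cup\{y,z,u\}$. It is integral and has $x_z=0$; now set $x_w=x_y-\mu$. For $\beta_v$, take the solution of~\eqref{eqn:old} with right-hand side $(0,0,\delta-D(\mu e_y+\nu e_u))$ that is supported in $\beta\cup\{v,z,t\}$. It is integral and has $x_z=x_t=0$; now add $\mu e_y+\nu e_u$.

Next, let $\eta$ be nef, and let $\Sigma=\{x_I\ge0\mid x(I)=\ell\}$. For $x_I\in\Sigma$, denote by $\xi^w(x_I)$ and $\xi^v(x_I)$ the solutions of~\eqref{eqn:new} with right-hand side $\eta'(\eta,x_I)$ that are supported in $\beta_w$ and $\beta_v$. We claim that both are nonnegative.

The $J$-part of $\xi^w(x_I)$ is the unique solution $x_J$ of~\eqref{eqn:old}, for the given $x_I$, that is supported in $\beta\cup\{y,u\}$. It is therefore an affine function of $x_I$. At a vertex $\ell e_i$ of $\Sigma$, it is the $J$-part of $x^{\beta\cup\{y,i,u\}}(\eta)$, which is nonnegative by~\eqref{eqn:five}. Hence it is nonnegative on all of $\Sigma$. The remaining coordinate $x_w$ equals $x_y$ or $x_u$, so $\xi^w\ge0$.

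By~\eqref{eqn:etaprime}, the function $\xi^v$ is affine on each of the polytopes
\[
\Sigma_-=\{x_I\in\Sigma\mid x(Z)\le m\}\qquad\text{and}\qquad\Sigma_+=\{x_I\in\Sigma\mid x(Z)\ge m\}.
\]
By~\eqref{eqn:range}, $\Sigma_-$ is the convex hull of the points in the first two rows of the following table, and $\Sigma_+$ is the convex hull of those in the last two rows. Here $z\in Z$ and $t\in T$ vary.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
x_I & (\mu,\nu) & \text{solution of~\eqref{eqn:old} with this $I$-part}\\ \hline
\ell e_t & (m,0) & x^{\beta\cup\{v,y,t\}}(\eta)\\
me_z+(\ell-m)e_t & (0,0) & x^{\beta\cup\{v,z,t\}}(\eta)\\
\ell e_z & (0,\ell-m) & x^{\beta\cup\{v,z,u\}}(\eta)
\end{array}
\]
In each row the listed solution has $x(Y)=\mu$, so~\eqref{eqn:w} gives $x_w=0$. Its $J$-part is supported in $\beta_v$, and is therefore equal to $\xi^v(x_I)$. These solutions are nonnegative because $\eta$ is nef. Thus $\xi^v\ge0$ on $\Sigma$, which proves the claim.

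Finally, take $\eta=\theta$, fix $z\in Z$ and $t\in T$, and set
\[
\theta'=\eta'(\theta,\ell e_z)+\eta'(\theta,\ell e_t)\in\ZZ^\rho .
\]
The descriptions above show that $\xi^w(\ell e_z)$ and $\xi^w(\ell e_t)$ are positive on $\beta_w$. They also show that $\xi^v(\ell e_z)$ is positive on $\beta\cup\{v,u\}$, and that $\xi^v(\ell e_t)$ is positive on $\beta\cup\{v,y\}$. Hence, for each transversal, the corresponding solution with right-hand side $\theta'$ is positive on that transversal. By Lemma~\ref{lem:criterion}, $(A',\theta')$ is a smooth system with the stated block structure. The claim now says that $\eta'(\eta,x_I)$ is nef.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Corollary~\ref{cor:product}, it is enough to show that $C=C_A(\eta_1,\dots,\eta_s)$ has a quadratic triangulation for every smooth system $(A,\theta)$ of product type, every $s\ge1$, and all nef $\eta_1,\dots,\eta_s\in\ZZ^\rho$. We use induction on the sum of $\rho$ and the number of pentagon blocks. If $E=\varnothing$, then $C=\Delta_s$ is a unimodular simplex.

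Otherwise, choose $I$ as in Lemma~\ref{lem:least}. Let $(A',\theta')$ be the system from Lemma~\ref{lem:simplex} if $I$ is a simplex block, and the system from Proposition~\ref{prop:pentagon} if not. In the first case $\rho$ drops by one and the pentagon blocks are unchanged. In the second case $\rho$ is unchanged and there is one fewer pentagon block. So the induction hypothesis applies to $(A',\theta')$.

For $q\in\Delta_s$, let $\eta(q)=\sum_kq_k\eta_k$. Its first coordinate $\ell(q)$ is an integral linear function of $q$, and so is its second coordinate $m(q)$ in the pentagon case. The projection $\pi(q,x)=(q,x_I)$ maps $C$ to
\[
Q=\{(q,x_I)\in\Delta_s\times\RR^I_{\ge0}\mid x(I)=\ell(q)\}.
\]
Proposition~\ref{prop:base} provides a quadratic triangulation $\cT$ of $Q$. In the pentagon case, \eqref{eqn:range} allows us to choose $\cT$ so that no simplex crosses the hyperplane $x(Z)=m(q)$. In both cases, the function
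\[
\psi(q,x_I)=\eta'(\eta(q),x_I)
\]
is then given on each simplex of $\cT$ by an integral affine formula. Its values are nef for $(A',\theta')$. Let $p_1,\dots,p_n$ be the lattice points of $Q$. By induction,
\[
C'=C_{A'}\big(\psi(p_1),\dots,\psi(p_n)\big)
\]
has a quadratic triangulation.

Define $\Phi(q,x)=(\lambda(q,x_I),x')$, where $x'=x_J$ in the simplex case, and $x'=(x_J,x_w)$ with $x_w$ as in~\eqref{eqn:w} in the pentagon case. Since $\psi$ is affine on the simplices of $\cT$,
\[
\psi(p)=\sum_{k=1}^n\lambda_k(p)\,\psi(p_k)\qquad\text{for all }p\in Q .
\]
Thus the fiber of $C'$ over $\lambda(p)$ is $P_{A'}(\psi(p))$. By~\eqref{eqn:simplex} or~\eqref{eqn:w}, the map $x\mapsto x'$ is a bijection from $\pi^{-1}(p)$ onto this fiber. Consequently, $\Phi$ maps $\pi^{-1}(\sigma)$ bijectively onto $C'_\sigma$ for each $\sigma\in\cT$. This bijection and its inverse are integral affine maps, because $\sigma$ is unimodular and $\psi$ is integral affine on $\sigma$. Lemma~\ref{lem:lift} now gives a quadratic triangulation of $C$.
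\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:picard}]
By~\eqref{eqn:cayley}, the ring in question is the semigroup ring of all lattice points in the cone over the Cayley polytope of the polytopes of $L_1,\dots,L_s$. The quadratic triangulation from Theorem~\ref{thm:main} shows that it is generated in total degree one, and that the Stanley--Reisner ideal of a flag complex is an initial ideal of its relations \cite[Theorem~8.3 and Corollary~8.9]{Stu96}.
\end{proof}

\section{The relative case}
\label{sec:relative}

In this section, we deduce Theorem~\ref{thm:bundle}. We then show that Theorem~\ref{thm:main} covers products that are not bundles, and that its bound is sharp.

\begin{proof}[Proof of Theorem~\ref{thm:bundle}]
Let $A$ and $A_F$ be the matrices of the smooth systems of $X$ and $F$. The rays of the fan of $X'$ are the rays of $F$ together with lifts of the rays of $X$. Each maximal cone is the sum of a maximal cone of $F$ and the lift of a maximal cone of $X$, and all such sums occur. The rows of $A_F$ and lifts of the rows of $A$ form a basis for the relations among these rays. The polytope of $L$ therefore has the form
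\[
C=\{(p,x)\ge0\mid A_F\,p=\zeta,\ \ Ax=\gamma-Bp\},
\]
with $\zeta$, $\gamma$ and $B$ integral, and $Q=P_{A_F}(\zeta)$ is the polytope of $L|_F$.

Since $L$ is nef, the solution of these equations attached to each maximal cone is nonnegative. This says that $\zeta$ is nef for $F$, and that $\psi(p)=\gamma-Bp$ is nef for $X$ at every vertex $p$ of $Q$. By convexity, $\psi$ is nef on all of $Q$. Let $p_1,\dots,p_n$ be the lattice points of $Q$. Theorem~\ref{thm:main} gives a quadratic triangulation of $C'=C_A(\psi(p_1),\dots,\psi(p_n))$, and Lemma~\ref{lem:lift} applies with $\Phi(p,x)=(\lambda(p),x)$.
\end{proof}

\begin{example}
\label{ex:twisted}
Consider the following system in ten nonnegative variables:
\begin{align*}
z+t&=2, & y+z-u&=1, & v+y-t-z'&=1,\\
z'+t'&=2, & y'+z'-u'&=1, & v'+y'-t'-z&=1 .
\end{align*}
Put $c=1+z'$. The solutions $(v,y,z,t,u)$ of the first line with the supports~\eqref{eqn:five} are
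\begin{gather*}
(c+1,0,1,1,0),\qquad(c+1,1,0,2,0),\qquad(c,0,2,0,1),\\
(0,c,2,0,c+1),\qquad(0,c+2,0,2,c+1).
\end{gather*}
In each case the $3\times3$ determinant is $\pm1$, and $z$ does not depend on the third equation. The same holds for the second line. For each of the $25$ transversals, we can thus solve first for $z$ and $z'$, and then for the other variables. Lemma~\ref{lem:criterion} shows that the system defines a smooth $4$-polytope that is combinatorially a product of two pentagons.

If its toric variety were a nontrivial toric bundle, the rays of the fiber would form one of the two blocks, and $\Lambda$ would contain three independent vectors supported in that block. There are only two.
\end{example}

\begin{example}
\label{ex:hexagon}
The segments $[0,e_1]$, $[0,e_2]$ and $[0,e_1+e_2]$ in $\RR^2$ are lattice summands of their Minkowski sum. This sum is a smooth hexagon, whose toric surface has Picard number four. The Cayley polytope of the three segments has dimension four and exactly six lattice points. Denote the variables for the endpoints of the segments by $a_0,a_1$; $b_0,b_1$; $c_0,c_1$. The toric ideal is principal, generated by the cubic
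\[
a_1b_1c_0-a_0b_0c_1 .
\]
Hence this Cayley polytope has no quadratic triangulation, and the number three in Theorem~\ref{thm:main} and Corollary~\ref{cor:picard} cannot be increased.
\end{example}

\end{document}
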